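\documentclass[]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage{microtype}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\BS}{\operatorname{BS}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ncl}[1]{\left\langle\!\left\langle #1\right\rangle\!\right\rangle}

\title[Products of commutators as relators]
{Products of commutators define non-Hopfian, non-automatic one-relator groups without unbalanced Baumslag-Solitar subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baumslag asked whether a one-relator group $F/\ncl{r}$ with $r\in[F,F]$, or with $r=[u,v]$, must be Hopfian, residually finite or automatic. Wang and Zhang gave counterexamples, all of which contain a Baumslag-Solitar group that already lacks the property in question. We show that such a subgroup is unnecessary when $r\in[F,F]$. A product of three commutators defines a two-generator group that has none of the three properties, although each of its Baumslag-Solitar subgroups has all of them. Two commutators suffice for residual finiteness and automaticity. We also obtain non-Hopfian CAT(0) one-relator groups, and counterexamples with relators in prescribed subgroups of $F$. Finally, a non-trivial relator $[u,v]$ always produces a subgroup $\Z^2$. Using two recent preprints, we show that all three properties hold if every Baumslag-Solitar subgroup is conjugate into it.
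\end{abstract}

\maketitle

\section{Introduction}

The groups $\BS(k,l)$ of Baumslag and Solitar \cite{BS62} are the standard source of pathology among one-relator groups. They include the first non-Hopfian examples, and for $|k|\neq|l|$ they cannot lie in a torsion-free one-relator group with polynomial Dehn function \cite{Ge89}. In the other direction, two recent preprints of OpenAI prove that a one-relator group with no Baumslag-Solitar subgroup is hyperbolic \cite{OA26a}, and that hyperbolic one-relator groups are virtually compact special \cite{OA26b}. Kharlampovich and Miasnikov \cite{KM26} have given a relative version of the first result. Between these extremes lie the one-relator groups that contain $\BS(k,l)$ only for $|k|=|l|$. Gardam and Woodhouse \cite{GW19} found non-automatic groups in this class, and Button \cite{Bu17} determined which groups of their family are residually finite.

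This paper concerns the following questions of Baumslag.

\begin{ques}[{\cite[OR7, OR8]{BMS98}}]\label{ques:B}
Let $F$ be a free group of finite rank. Suppose that $r\in[F,F]$, or more restrictively that $r$ is a commutator. Must $F/\ncl{r}$ be
\begin{enumerate}
\item[(a)] Hopfian?
\item[(b)] residually finite?
\item[(c)] automatic?
\end{enumerate}
\end{ques}

For $r\in[F,F]$, negative answers to (b) and (c) follow from work of Olshanskii \cite{Ol95}. The online version of \cite{BMS98} records that, for (b), his argument works with any non-cyclic subgroup in place of $[F,F]$. Wang and Zhang \cite{WZ26} settled the remaining cases with the groups
$$G_m=\left\langle a,t\ \middle|\ [t,a[a,t]^{-m}]\right\rangle .$$
They proved that $G_m$ retracts onto $\BS(m,m+1)$, that $G_2$ is non-Hopfian, and that $G_1$ is non-automatic. In each case the defect is already present in the retract, and they asked what happens for commutator relators when Baumslag-Solitar subgroups are excluded \cite[Question 5.1]{WZ26}. The groups of Gardam and Woodhouse do not settle this even for $r\in[F,F]$: those whose relator lies in $[F,F]$ are free-by-cyclic, so they are residually finite and have quadratic Dehn function.

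\begin{defn}
The group $\BS(k,l)=\langle x,t\mid t^{-1}x^kt=x^l\rangle$, where $kl\neq0$, is \emph{unbalanced} if $|k|\neq|l|$.
\end{defn}

The other Baumslag-Solitar groups, among them $\BS(1,1)=\Z^2$, are virtually the direct product of a free group and $\Z$. They are therefore Hopfian, residually finite and automatic.

\medskip
\noindent\textbf{Notations.} We write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$. The letter $F$ denotes a free group of finite rank, and $F_2$ is the free group on $a,t$. Throughout, $p$ and $q$ are positive integers and \emph{$p$ is even}. In $F_2$ we put
$$c=[a,t],\qquad y=(c^q)^t,\qquad \bar y=y^c,\qquad b=yc^{-p},\qquad \rho_{p,q}=b^cb,$$
and we use the same letters for the images of these elements in quotients of $F_2$.

\medskip
We can now state the main theorem.

\begin{thm}\label{thm:main}
Let $\Gamma_{p,q}=\langle a,t\mid \rho_{p,q}\rangle$.
\begin{enumerate}
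\item The relator $\rho_{p,q}$ lies in $[F_2,F_2]$. It is a product of two commutators if $|p-q|=1$, and of three commutators if $|p-q|=2$.
\item The group $\Gamma_{p,q}$ is torsion-free and has no unbalanced Baumslag-Solitar subgroup.
\item If $q\nmid 2p$, then $\Gamma_{p,q}$ is not residually finite.
\item If $q$ is even and some odd prime divides $q$ but not $p$, then $\Gamma_{p,q}$ is not Hopfian.
\item If $p>q$, then $\Gamma_{p,q}$ is not automatic.
\item If $p<q$, then $\Gamma_{p,q}$ is the fundamental group of a compact non-positively curved $2$-complex.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
Among two-generator one-relator groups without unbalanced Baumslag-Solitar subgroups there are:
\begin{enumerate}
\item a group defined by a product of three commutators that is not Hopfian, not residually finite and not automatic;
\item a group defined by a product of two commutators that is neither residually finite nor automatic;
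\item a non-Hopfian $\mathrm{CAT}(0)$ group defined by a product of three commutators.
\end{enumerate}
\end{cor}

By \cite{OA26a,OA26b}, the word ``unbalanced'' cannot be deleted. We know of no earlier non-Hopfian one-relator group without unbalanced Baumslag-Solitar subgroups, whatever the form of the relator. The closest result is that of Button \cite{Bu17}, who found $\mathrm{CAT}(0)$ one-relator groups with a non-Hopfian subgroup of index two.

The construction combines the Klein bottle extensions of \cite{GW19} with the substitution $c=[a,t]$ of \cite{WZ26}. When $p=q+1$, the word $b$ is the relator of $G_q$, and we have weakened the relation $b=1$ to $b^c=b^{-1}$.

The second theorem strengthens both Corollary~\ref{cor:main} and the negative answers of \cite{WZ26} by prescribing where the relator lies.

\begin{thm}\label{thm:deep}
\leavevmode
\begin{enumerate}
\item Every non-cyclic subgroup $H\le F$ contains elements $r,r'$ such that $F/\ncl{r}$ and $F/\ncl{r'}$ are neither residually finite nor automatic. Here $r$ is a commutator in $H$, the element $r'$ is a product of two commutators in $H$, and $F/\ncl{r'}$ has no unbalanced Baumslag-Solitar subgroup.
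\item Every normal subgroup $N$ of $F$ that meets a proper free factor non-trivially contains elements $r,r'$ such that $F/\ncl{r}$ and $F/\ncl{r'}$ are not Hopfian, not residually finite and not automatic. Here $r$ is a commutator in $F$, the element $r'$ is a product of three commutators in $F$, and $F/\ncl{r'}$ has no unbalanced Baumslag-Solitar subgroup.
\end{enumerate}
\end{thm}

If $F$ has rank at least three, then (2) applies to every non-trivial verbal subgroup, because $F$ embeds in a free factor of rank two. So a single commutator, lying arbitrarily deep in the derived series, can destroy all three properties at once.

The last theorem answers \cite[Question 5.1]{WZ26}. Part (1) shows that the hypothesis of that question holds only for the trivial relator. Part (2) gives a positive answer when only the unavoidable Baumslag-Solitar subgroups are allowed.

\begin{thm}\label{thm:one}
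Let $G=F/\ncl{[u,v]}$, where $[u,v]\neq1$, and let $E$ be the image of $\langle u,v\rangle$ in $G$.
\begin{enumerate}
\item The group $E$ is isomorphic to $\Z^2$.
\item If every Baumslag-Solitar subgroup of $G$ is conjugate into $E$, then $G$ is Hopfian, residually finite and automatic.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:one}(2) depends on the preprints \cite{KM26,OA26b}; our other results do not. We have not been able to decide whether a single commutator can serve in Corollary~\ref{cor:main}.

Sect.~\ref{sect:group} describes $\Gamma_{p,q}$ as an iterated HNN extension and excludes unbalanced subgroups. Sect.~\ref{sect:hopf} treats Hopficity and residual finiteness, Sect.~\ref{sect:aut} automaticity, and Sect.~\ref{sect:cat} curvature. Theorems~\ref{thm:deep} and~\ref{thm:one} are proved in Sects.~\ref{sect:deep} and~\ref{sect:one}. Sect.~\ref{sect:end} assembles the proof of the main theorem and states what remains open.

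\section{The group $\Gamma_{p,q}$ and its Baumslag-Solitar subgroups}\label{sect:group}

The equation $c=[a,t]$ is equivalent to $t^a=tc^{-1}$. Taking $b$ and $c$ as additional generators therefore gives
\begin{equation}\label{eq:pres}
\Gamma_{p,q}\cong\left\langle a,b,c,t\ \middle|\ b^c=b^{-1},\quad (c^q)^t=bc^p,\quad t^a=tc^{-1}\right\rangle .
\end{equation}
Let $P=\langle b,c\mid b^c=b^{-1}\rangle$ be the Klein bottle group. The element $c^2$ is central in $P$, and $A=\langle b,c^2\rangle\cong\Z^2$ has index two. Since $p$ is even, $y=bc^p$ and $\bar y=b^{-1}c^p$ lie in $A$. In $P$ we have
\begin{equation}\label{eq:klein}
y^n\bar y^n=c^{2pn},\qquad \langle y\rangle\cap\langle c\rangle=1,\qquad (c^ib^j)^2=c^{2i}\quad\text{for odd } i.
\end{equation}
Form the HNN extension
$$K_{p,q}=\langle P,t\mid (c^q)^t=y\rangle .$$
For even $q$ this is the group $R_{p/2,q/2}$ of \cite{GW19}. Let $\psi$ denote the exponent sum of $t$. It is well defined on $F_2$, $K_{p,q}$ and $\Gamma_{p,q}$, and it shows that $t$ and $tc^{-1}$ have infinite order in $K_{p,q}$. So \eqref{eq:pres} exhibits $\Gamma_{p,q}$ as an HNN extension of $K_{p,q}$ with stable letter $a$. In particular,
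$$P\le K_{p,q}\le\Gamma_{p,q},$$
and these groups are torsion-free. We refer to \cite[Chapter IV]{LS77} for Britton's lemma and for conjugacy in HNN extensions and amalgams.

\begin{prop}\label{prop:genus}
The word $\rho_{p,q}$ lies in $[F_2,F_2]$. It is a product of two commutators if $|p-q|=1$, and of three if $|p-q|=2$.
\end{prop}

\begin{proof}
The first assertion holds because $\rho_{p,q}\in\ncl{c}$. For $k,n\in\Z$ put
$$B(k,n)=(c^k)^tc^{-k-n}=t^{-1}(tc^{-n})^{c^{-k}}.$$
Since $tc^{-1}=t^a$, we have $B(k,1)=[t,ac^{-k}]$, which is the identity used in \cite{WZ26}. With $s=t^a$ we also have
$$tc^{-3}=st^{-1}st^{-1}s=s^{ts^{-1}}\cdot st^{-2}s=t^{ats^{-1}}\cdot[t^2,a]^{s^{-1}},$$
and hence
$$B(k,3)=[t,ats^{-1}c^{-k}]\cdot[t^2,a]^{s^{-1}c^{-k}}.$$
Moreover, $B(k,-n)^{-1}$ is conjugate to $B(-k,n)$. Thus $B(k,\pm1)$ is a commutator and $B(k,\pm3)$ is a product of two commutators. It remains to observe that $\rho_{p,q}=b^cb$ with $b=B(q,p-q)$, and that
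\[c\rho_{p,q}c^{-1}=yc^{1-p}\,yc^{-1-p}=B(q,p-q-1)\,B(q,p-q+1).\qedhere\]
\end{proof}

Call a non-trivial element $g$ of a torsion-free group $G$ \emph{balanced in $G$} if $g^k$ and $g^l$ are conjugate in $G$ only when $|k|=|l|$. Call $G$ \emph{balanced} if all its non-trivial elements are. A balanced group has no unbalanced Baumslag-Solitar subgroup.

\begin{lem}\label{lem:tree}
Let a torsion-free group $G$ act on a tree without inversions and with balanced vertex stabilizers. If every non-trivial element that fixes an edge is balanced in $G$, then $G$ is balanced.
\end{lem}

\begin{proof}
Let $(g^k)^h=g^l$ with $g\neq1$ and $kl\neq0$. If $g$ fixes no vertex, then $|k|=|l|$ by comparison of translation lengths. If some non-trivial power of $g$ fixes an edge, apply the hypothesis to that power. Otherwise all non-trivial powers of $g$ have the same unique fixed vertex. Then $h$ fixes it too, and the equation holds in a vertex stabilizer.
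\end{proof}

\begin{prop}\label{prop:balanced}
The group $\Gamma_{p,q}$ is balanced.
\end{prop}

\begin{proof}
For $x\in P$ there are unique integers $i,j$ with $x^2=c^{2i}b^{2j}$. Put
$$\nu(x)=\begin{cases}|i|&\text{if } j=0,\\ q|j|&\text{if } j\neq0.\end{cases}$$
The function $\nu$ is invariant under conjugation in $P$, is positive on $P\setminus\{1\}$, and satisfies $\nu(x^n)=|n|\nu(x)$. Also $\nu(c^q)=q=\nu(y)$.

By Britton's lemma, two elements of $P$ that are conjugate in $K_{p,q}$ are connected by a sequence of conjugations in $P$ and replacements $c^{qn}\leftrightarrow y^n$. They therefore have the same value of $\nu$. So every non-trivial element of $P$ is balanced in $K_{p,q}$, and $K_{p,q}$ is balanced by Lemma~\ref{lem:tree}.

In the splitting of $\Gamma_{p,q}$ with stable letter $a$, the edge stabilizers are the conjugates of $\langle t\rangle$. Their non-trivial elements have non-zero image under $\psi$, so they are balanced in $\Gamma_{p,q}$. A second application of Lemma~\ref{lem:tree} finishes the proof.
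\end{proof}

\section{Non-Hopficity and non-residual finiteness of $\Gamma_{p,q}$}\label{sect:hopf}

Both proofs use the elements
$$g_n=[(c^n)^t,c^2]=t^{-1}c^{-n}t\,c^{-2}\,t^{-1}c^nt\,c^2 .$$
If $q\nmid n$, then $c^{\pm n}\notin\langle c^q\rangle$, and $c^{-2}\notin\langle y\rangle$ by \eqref{eq:klein}. Britton's lemma in $K_{p,q}$ gives
\begin{equation}\label{eq:gn}
g_n\neq1\ \text{ in }\Gamma_{p,q}\qquad\text{whenever } q\nmid n.
\end{equation}

The first argument is Button's \cite{Bu17}. We repeat it because we also need odd $q$.

\begin{prop}\label{prop:rf}
If $q\nmid2p$, then $\Gamma_{p,q}$ is not residually finite.
\end{prop}

\begin{proof}
Work in a finite quotient, and let $d$ be the order of $c^q$ there. The commuting elements $y$ and $\bar y$ are conjugate to $c^q$, so the order of $c^{2p}=y\bar y$ divides $d$. As $\langle c\rangle$ is finite cyclic, it follows that $c^{2p}\in\langle c^q\rangle$. Hence $(c^{2p})^t$ is a power of $y$ and commutes with $c^2$. So $g_{2p}$ dies in every finite quotient, although it is non-trivial by \eqref{eq:gn}.
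\end{proof}

Unlike the failure of residual finiteness, non-Hopficity does not pass to overgroups. As in \cite{Wi96,Bu17}, our endomorphism raises the elements of $A$ to a fixed power $k$. To extend over the stable letter $a$, it must also respect the conjugacy of $t$ and $tc^{-1}$. We achieve this by sending $c$ to a square root of $c^{2k}$ other than $c^k$, which is possible when $q$ is even.

\begin{prop}\label{prop:hopf}
Suppose that $q$ is even, and that an odd prime $\ell$ divides $q$ but not $p$. Then $\Gamma_{p,q}$ has a surjective, non-injective endomorphism that fixes $t$.
\end{prop}

\begin{proof}
Since $\ell\nmid p-q$, there are a power $k>1$ of $\ell$ and an integer $j$ with $k=1+j(p-q)$. Define $\Phi:F_2\to\Gamma_{p,q}$ by
$$\Phi(a)=ac^{qj},\qquad \Phi(t)=t.$$
The identity $[ah,t]=h^{-1}[a,t]h^t$ gives
$$\Phi(c)=c^{1-qj}y^j=c^kb^j.$$
As $k$ is odd, $\Phi(c^2)=c^{2k}$ by \eqref{eq:klein}, and $\Phi(c)$ acts on $A$ by conjugation in the same way as $c$. Since $p$ and $q$ are even,
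$$\Phi(y)=(c^{qk})^t=y^k,\qquad \Phi(b)=y^kc^{-pk}=b^k,\qquad \Phi(\rho_{p,q})=b^{-k}b^k=1.$$
So $\Phi$ descends to an endomorphism of $\Gamma_{p,q}$.

Let $I$ be its image. Then $I\cap\langle c^2\rangle=\langle c^{2d}\rangle$ for a positive divisor $d$ of $k$. Suppose that $d>1$, so that $n=d/\ell$ is an integer. Since $2\ell\mid q$, we have $c^{qn}\in I$. Therefore $I$ contains
$$(c^{qn})^t=y^n,\qquad (y^n)^{\Phi(c)}=\bar y^n,\qquad y^n\bar y^n=c^{2pn}.$$
This forces $d\mid pd/\ell$, that is, $\ell\mid p$, a contradiction. Hence $c^2\in I$. Now $I$ contains, in turn,
$$y=(c^q)^t,\qquad b=yc^{-p},\qquad c=\Phi(c)b^{-j}c^{1-k},\qquad a=\Phi(a)c^{-qj}.$$
Thus $\Phi$ is surjective.

Finally, $q/\ell$ is even, so
$$\Phi(g_{q/\ell})=[(c^{qk/\ell})^t,c^{2k}]=[y^{k/\ell},c^{2k}]=1.$$
By \eqref{eq:gn}, $\Phi$ is not injective.
\end{proof}

For $\Gamma_{8,6}$ one may take $\Phi(a)=a[a,t]^6$, and for $\Gamma_{4,6}$ one may take $\Phi(a)=a[a,t]^{-6}$.

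\section{Non-automaticity of $\Gamma_{p,q}$ for $p>q$}\label{sect:aut}

Let $G=F/R$ with $R=\ncl{r}$. For $w\in R$, let $\Area(w)$ be the least number of conjugates of $r^{\pm1}$ with product $w$. If $G$ is automatic, then $\Area(w)=O(|w|^2)$ by \cite[Theorem 2.3.12]{Ep92}. We bound areas from below with Lyndon's identity theorem.

\begin{thm}[\cite{Ly50}]\label{thm:lyndon}
If $r\neq1$ and $G=F/\ncl{r}$ is torsion-free, then $R/[R,R]$ is a free $\Z G$-module on the class of $r$, and $G$ has cohomological dimension at most two.
\end{thm}

In this situation there is a homomorphism $\lambda:R\to\Z G$ with $\lambda(r^g)=g$ for all $g\in F$. Writing $\|\cdot\|$ for the sum of the absolute values of the coefficients, we have
$$\lambda(w^g)=\lambda(w)g,\qquad \Area(w)\ge\|\lambda(w)\| .$$
This method of estimating area is due to Gersten \cite{Ge89}. The words to which we apply it are modelled on the snowflakes of Brady and Bridson \cite{BB00}.

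\begin{lem}\label{lem:snow}
Let $R=\ncl{\rho_{p,q}}\le F_2$. For every $n\ge1$ there is $w_n\in R$ with
$$|w_n|\le 64q\,(2q)^n\qquad\text{and}\qquad\|\lambda(w_n)\|\ge(2p)^{2n+1}.$$
\end{lem}

\begin{proof}
Write $\rho=\rho_{p,q}$ and $J=\langle b,c\rangle\le F_2$. Because $P$ embeds in $\Gamma_{p,q}$, each element of $J\cap R$ is a product of conjugates of $\rho^{\pm1}$ by elements of $J$. Hence $\lambda(J\cap R)\subseteq\Z P$.

We first estimate the area of a parallelogram. Let $\omega:\Z P\to\Z$ be the ring homomorphism with $\omega(b)=1$ and $\omega(c)=-1$, and put $\mu=\omega\circ\lambda:J\cap R\to\Z$. Let $J^+$ be the preimage of $A$ in $J$. Then $\mu$ is invariant under conjugation by $J^+$, so $J^+/\ker\mu$ is a central extension of $A$. Consequently $(x,x')\mapsto\mu([x,x'])$ induces an alternating bilinear form on $A$. In $F_2$ we have
$$[b,c^2]=\rho^{-1}\rho^{b^{-1}c},$$
so the form takes the value $-2$ on the basis $(b,c^2)$. In this basis $y=(1,p/2)$ and $\bar y=(-1,p/2)$. Therefore, for every $N$,
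\begin{equation}\label{eq:par}
\|\lambda([y^N,\bar y^N])\|\ge|\mu([y^N,\bar y^N])|=2pN^2 .
\end{equation}

Next we shorten the sides of the parallelogram. For $d\in\{0,1\}$, let $R_d$ consist of those $w\in R$ for which $\lambda(w)$ is supported on elements $g$ with $\psi(g)\ge d$. These are normal subgroups of $\ker\psi\le F_2$, and
$$J\le\ker\psi,\qquad J\cap R\subseteq R_0,\qquad (R_0)^t=R_1\subseteq R_0 .$$
Put $N_i=q^{n-i}(2p)^i$ for $0\le i\le n$, and define words
$$C_0=c^{qN_0},\qquad C_{i+1}=C_i^{\,t}\,C_i^{\,tc}\quad(0\le i<n).$$
We claim that $C_i\in c^{qN_i}R_0$. This is clear for $i=0$. If it holds for $i$, then
\begin{equation}\label{eq:Ci}
C_i^{\,t}\in y^{N_i}R_1,\qquad C_i^{\,tc}\in\bar y^{N_i}R_1 .
\end{equation}
By \eqref{eq:klein}, $y^{N_i}\bar y^{N_i}\in c^{2pN_i}(J\cap R)$. Since $2pN_i=qN_{i+1}$ for $i<n$, the claim follows by induction.

Set $w_n=[C_n^{\,t},C_n^{\,tc}]$. By \eqref{eq:Ci}, $w_n\in[y^{N_n},\bar y^{N_n}]R_1$. The element $\lambda([y^{N_n},\bar y^{N_n}])$ is supported on $P$, where $\psi$ vanishes, so it cannot cancel against an element of $\lambda(R_1)$. Now \eqref{eq:par} gives $\|\lambda(w_n)\|\ge2pN_n^2=(2p)^{2n+1}$.

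As for lengths, $|C_0|=4q^{n+1}$ and $|C_{i+1}|\le2|C_i|+12$. So
\[|w_n|\le4(|C_n|+12)\le4\cdot2^n(|C_0|+12)\le64q\,(2q)^n.\qedhere\]
\end{proof}

We state the conclusion in a form that survives substitution.

\begin{prop}\label{prop:aut}
Let $p>q$, let $\phi:F_2\to F$ be a homomorphism, and put $G=F/\ncl{\phi(\rho_{p,q})}$. If $G$ is torsion-free and the induced map $\Gamma_{p,q}\to G$ is injective, then $G$ is not automatic. In particular, $\Gamma_{p,q}$ is not automatic.
\end{prop}

\begin{proof}
The group $G$ contains $P$, so its relator is non-trivial and Theorem~\ref{thm:lyndon} applies. The element $\lambda(\phi(w_n))$ is the image of $\lambda(w_n)$ under the inclusion $\Z\Gamma_{p,q}\to\Z G$, and so it has the same norm. Hence
$$\Area(\phi(w_n))\ge(2p)^{2n+1},\qquad |\phi(w_n)|^2=O\bigl((2q)^{2n}\bigr).$$
As $p>q$, no quadratic isoperimetric inequality holds in $G$.
\end{proof}

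\section{Non-positive curvature of $\Gamma_{p,q}$ for $p<q$}\label{sect:cat}

We use the following gluing theorem \cite[Chapter II.11]{BH99}. If the two ends of a flat cylinder are attached to a compact non-positively curved complex along closed local geodesics, each as long as the circumference, then the result is non-positively curved. For even $q>p$, Gardam showed that $K_{p,q}$ is $\mathrm{CAT}(0)$; see \cite[Section 3]{Bu17}. We need in addition that $t$ and $tc^{-1}$ have equal translation lengths.

\begin{prop}\label{prop:cat}
If $p<q$, then $\Gamma_{p,q}$ is the fundamental group of a compact non-positively curved $2$-complex.
\end{prop}

\begin{proof}
Put $h=\sqrt{q^2-p^2}$, and let $P$ act on the Euclidean plane by
$$c(x_1,x_2)=(x_1+1,-x_2),\qquad b(x_1,x_2)=(x_1,x_2+h).$$
The quotient $M$ is a flat Klein bottle. Let $o$ be the image of the origin. The element $y$ translates by $(p,h)$. So $c$ and $y$ are represented by unit speed closed geodesics $\gamma_c,\gamma_y$ starting at $o$, of lengths $1$ and $q$. Their initial directions make an angle $\alpha\in(0,\pi/2)$.

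Attach the flat cylinder $(\mathbb R/q\Z)\times[0,L]$ to $M$ by
$$(x,0)\mapsto\gamma_c(x),\qquad (x,L)\mapsto\gamma_y(x-\tfrac12).$$
The resulting complex $X$ is non-positively curved, and $\pi_1(X,o)=K_{p,q}$, where $t$ is the straight segment from $(0,0)$ to $(\frac12,L)$. The straight segment from $(1,0)$ to $(\frac12,L)$ represents $c^{-1}t$. The two segments have equal length. They meet the boundary of the cylinder at angles $\frac\pi2\pm\varepsilon$, where $\tan\varepsilon=1/(2L)$. Choose $L$ so large that $2\varepsilon<\alpha$.

The link of $o$ in $X$ is the circle of directions in $M$, together with arcs of length $\pi$ joining pairs of opposite directions. There is one arc for each boundary point of the cylinder that is glued to $o$. Each of our segments leaves $o$ through an arc whose ends are tangent to $\gamma_c$, and returns through an arc whose ends are $\pm\gamma_y'(0)$. The distance in the link between its two ends is therefore at least $2(\frac\pi2-\varepsilon)+\alpha>\pi$. So both segments are closed local geodesics in $X$.

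Attach a second flat cylinder along them. The result is non-positively curved, and its fundamental group is the HNN extension of $K_{p,q}$ that conjugates $t$ to $c^{-1}t$. Since $c^{-1}t$ and $tc^{-1}$ are conjugate in $K_{p,q}$, this group is isomorphic to $\Gamma_{p,q}$.
\end{proof}

\section{Relators in prescribed subgroups}\label{sect:deep}

We need two known theorems.

\begin{thm}[{\cite[Theorem C]{Ge89}; see also \cite{GW19}}]\label{thm:gersten}
A torsion-free one-relator group with an unbalanced Baumslag-Solitar subgroup satisfies no polynomial isoperimetric inequality. In particular, it is not automatic.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1, Corollary 1.2]{Os07}}]\label{thm:filling}
Let a finitely generated group $G$ be hyperbolic relative to a subgroup $Q$, and let $S\subseteq G$ be finite. There is a finite set $T\subseteq Q\setminus\{1\}$ such that the following hold for every $N\trianglelefteq Q$ disjoint from $T$. The group $Q/N$ and the set $S$ embed in $G/\ncl{N}$, and $G/\ncl{N}$ is hyperbolic relative to $Q/N$. If $Q/N$ is hyperbolic, then so is $G/\ncl{N}$.
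\end{thm}

The relator of $G_m$ is $B(m,1)=(c^m)^tc^{-m-1}$. So $G_m$ is the HNN extension of $\BS(m,m+1)=\langle c,t\rangle$ defined by $t^a=tc^{-1}$, and it is torsion-free.

\begin{lem}\label{lem:limit}
Let $1\neq g\in F_2$. Then $g\neq1$ in $\Gamma_{p,q}$ for all sufficiently large $q$ and all $p$, and $g\neq1$ in $G_m$ for all sufficiently large $m$.
\end{lem}

\begin{proof}
The groups $F_2$, $\Gamma_{p,q}$ and $G_m$ are HNN extensions, with the same relation $t^a=tc^{-1}$, of the bases $F(c,t)$, $K_{p,q}$ and $\BS(m,m+1)$. By Britton's lemma and \eqref{eq:klein}, a non-trivial element of $F(c,t)$ remains non-trivial in the other two bases once $q$, respectively $m$, exceeds its length.

In each base, $x\in\langle t\rangle$ if and only if $x=t^{\psi(x)}$, and $x\in\langle tc^{-1}\rangle$ if and only if $x=(tc^{-1})^{\psi(x)}$. Hence a reduced HNN form of $g$ stays reduced and non-trivial for large $q$ or $m$.
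\end{proof}

Part (1) of Theorem~\ref{thm:deep} follows Olshanskii's idea of substituting into a well-placed free subgroup. Relative hyperbolicity lets us control the Baumslag-Solitar subgroups as well.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:deep}}]
(1) The group $H$ contains a subgroup $Q$ of rank two that is malnormal in $F$ \cite{Ka99}. Then $F$ is hyperbolic relative to $Q$ \cite[Theorem 7.11]{Bo12}. Identify $Q$ with $F_2$, and let $T$ be given by Theorem~\ref{thm:filling}. By Lemma~\ref{lem:limit}, there is an odd $m\ge3$ such that the normal closures in $Q$ of
$$r=[t,ac^{-m}]\qquad\text{and}\qquad r'=\rho_{m+1,m}=r^cr$$
both avoid $T$. So $G_m$ embeds in $F/\ncl{r}$, and $F/\ncl{r'}$ is hyperbolic relative to an embedded copy of $\Gamma_{m+1,m}$.

Neither relator is a proper power in $Q$. By malnormality neither is a proper power in $F$, so both quotients of $F$ are torsion-free. The first contains $\BS(m,m+1)$. It is therefore not residually finite \cite{BS62}, and it is not automatic by Theorem~\ref{thm:gersten}. The second is not residually finite by Proposition~\ref{prop:rf}, since $m\nmid2(m+1)$, and it is not automatic by Proposition~\ref{prop:aut}. In a torsion-free relatively hyperbolic group every Baumslag-Solitar subgroup is conjugate into a peripheral subgroup \cite[Chapter 4]{Os06}. So $F/\ncl{r'}$ has no unbalanced one, by Proposition~\ref{prop:balanced}.

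(2) Write $F=\langle a\rangle*F'$ with $N\cap F'\neq1$, and choose $1\neq w\in N\cap F'$. Let $r$ and $r'$ be obtained from $[t,ac^{-2}]$ and $\rho_{8,6}$ by substituting $w$ for $t$. Both lie in $\ncl{w}\le N$. The first is a commutator, and the second is a product of three commutators by Proposition~\ref{prop:genus}. The quotients are the torsion-free amalgams
$$F/\ncl{r}=G_2*_{t=w}F',\qquad F/\ncl{r'}=\Gamma_{8,6}*_{t=w}F'.$$
They are not automatic, by Theorem~\ref{thm:gersten} and Proposition~\ref{prop:aut} respectively.

The group $G_2$ has the surjective, non-injective endomorphism $a\mapsto ac^2$, $t\mapsto t$ \cite[Proposition 3.1]{WZ26}. By Proposition~\ref{prop:hopf}, $\Gamma_{8,6}$ also has such an endomorphism fixing $t$. Extending these maps by the identity of $F'$ shows that neither amalgam is Hopfian. By Mal'cev's theorem \cite{Ma40}, neither is residually finite.

Finally, suppose that $t^k$ and $t^l$ are conjugate in $\Gamma_{8,6}*_{t=w}F'$. They are then connected by a sequence of powers of $t$ in which consecutive terms are conjugate in one factor. Distinct powers of $t$ are conjugate in neither factor, so $k=l$. By Lemma~\ref{lem:tree} and Proposition~\ref{prop:balanced}, the amalgam is balanced.
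\end{proof}

\section{The Baumslag-Solitar subgroup forced by a commutator relator}\label{sect:one}

A group is \emph{CSA} if its maximal abelian subgroups are malnormal. We use the following three results about finitely generated one-relator groups.

\begin{thm}[{\cite[Theorem 7]{GKM95}}]\label{thm:csa}
A torsion-free one-relator group is CSA if it contains neither $F_2\times\Z$ nor a non-abelian group $\BS(1,n)$.
\end{thm}

\begin{thm}[{\cite[Theorem C]{KM26}}]\label{thm:km}
A torsion-free CSA one-relator group is hyperbolic relative to its maximal non-cyclic abelian subgroups, and these are finitely generated.
\end{thm}

\begin{thm}[\cite{OA26b}]\label{thm:special}
A hyperbolic one-relator group is virtually compact special, and hence residually finite.
\end{thm}

The point of the argument for residual finiteness is that suitable Dehn fillings of a group with a commutator relator are again one-relator groups.

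\begin{proof}[\textbf{Proof of Theorem~\ref{thm:one}}]
(1) Put $R=\ncl{[u,v]}$. A non-trivial commutator in a free group is not a proper power \cite{Sc59}, so $G$ is torsion-free. By Hopf's formula and Theorem~\ref{thm:lyndon}, $H_2(G)=R/[R,F]$ is infinite cyclic, generated by the class of $[u,v]$. So the homomorphism $\Z^2\to G$ that sends a basis to $u,v$ induces an isomorphism on $H_2$. If it had non-trivial kernel, then its torsion-free image $E$ would be cyclic, and the map on $H_2$ would vanish. Hence $E\cong\Z^2$.

(2) Every subgroup of $G$ isomorphic to $\Z^2$ is conjugate to a subgroup of finite index in $E$. Its fundamental class in $H_2(G)$ is therefore non-zero. This excludes subgroups $F_2\times\Z$: for $1\neq x\in[F_2,F_2]$, the class of $\langle x\rangle\times\Z$ already vanishes in $H_2(F_2\times\Z)\cong H_1(F_2)$. Non-abelian Baumslag-Solitar subgroups are excluded because $E$ is abelian. So $G$ is CSA by Theorem~\ref{thm:csa}.

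The peripheral subgroups in Theorem~\ref{thm:km} are isomorphic to $\Z^2$, since $G$ has cohomological dimension at most two. Each is conjugate into $E$, and hence conjugate to $E$ by maximality. Thus $G$ is hyperbolic relative to $E\cong\Z^2$. It follows that $G$ is automatic \cite{Re01,AC16}.

Now let $1\neq g\in G$, and apply Theorem~\ref{thm:filling} with $Q=E$ and $S=\{1,g\}$. For large $n$ the subgroup $\langle uv^n\rangle\le E$ avoids $T$, and $E/\langle uv^n\rangle\cong\Z$. So $G/\ncl{uv^n}$ is hyperbolic, and $g$ survives in it. The relation $uv^n=1$ implies $[u,v]=1$, and therefore
$$G/\ncl{uv^n}=F/\ncl{uv^n}$$
is a one-relator group. By Theorem~\ref{thm:special}, $g$ survives in a finite quotient. Hence $G$ is residually finite, and it is Hopfian by \cite{Ma40}.
\end{proof}

\section{Proof of the main conclusions and further questions}\label{sect:end}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
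Torsion-freeness was established at the beginning of Sect.~\ref{sect:group}. The rest of parts (1)--(6) consists, in order, of Propositions~\ref{prop:genus}, \ref{prop:balanced}, \ref{prop:rf}, \ref{prop:hopf}, \ref{prop:aut} and~\ref{prop:cat}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:main}}]
Take $\Gamma_{8,6}$, $\Gamma_{4,3}$ and $\Gamma_{4,6}$, respectively.
\end{proof}

The following case lies between Corollary~\ref{cor:main} and Theorem~\ref{thm:one}, and our arguments do not decide it.

\begin{ques}
Suppose that $F/\ncl{[u,v]}$ has no unbalanced Baumslag-Solitar subgroup. Must it be Hopfian, residually finite or automatic?
\end{ques}

Our non-Hopfian examples with relators deep in the lower central series need three generators.

\begin{ques}
Is $F_2/\ncl{r}$ Hopfian for every $r\in[[F_2,F_2],F_2]$?
\end{ques}

\end{document}
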